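# Decidability and exact complexity of query answering with linear TGDs and transitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study open-world answering of conjunctive queries under linear TGDs, such as inclusion dependencies, when some binary relations must be transitive. The decidability of this problem has been open since 2015, and it was recently shown to be Ackermann-hard.

We prove that it is decidable, in any arity, and complete for the hyper-Ackermannian class $\mathbf F_{\omega^\omega}$. Hardness holds for inclusion dependencies of width two, with a fixed query and a fixed instance. The data complexity is only NL: every query has a linear Datalog rewriting, although no algorithm can compute one. Allowing a single constant in the TGDs makes the problem undecidable.

## 1. Introduction

*Open-world query answering* (OWQA) asks whether a conjunctive query $Q$ holds in every instance that contains given facts $I$ and satisfies given constraints $\Sigma$. Among tuple-generating dependencies (TGDs), the basic decidable class is that of *linear* TGDs, which have a single body atom and include the *inclusion dependencies* (IDs) of relational databases. For them OWQA is in PSPACE, and in NP when the width is bounded [JK84]. Richer classes are often handled by translation to this one. For instance, Amarilli and Benedikt [AB26], refining [GMP14], obtain their bounds for guarded TGDs by compiling away the side atoms of rule bodies. These arguments rest on the tree shape of the chase.

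Transitivity is one of the most common constraints that destroy this shape. Adding it to guarded TGDs makes OWQA undecidable [GPT13]. Decidability returns if transitive relations are never used as guards [ABBV18], but this excludes an ID as simple as $T(x,y)\to\exists z\,R(x,z,y)$ with $T$ transitive. Under such rules, every pair in a transitive closure receives a new element, the new elements lie on new paths, and closing those paths produces further pairs.

Baget, Bienvenu, Mugnier and Rocher [BBMR15] studied whether linear TGDs can be combined with transitivity. Their rewriting procedure terminates for atomic queries, and for rule sets satisfying a safety condition. They left the general case open. Feier, Gogacz and Murlak [FGM26] recently proved that it is Ackermann-hard. To our knowledge, no upper bound was known. We settle the problem.

**Result 1.** *OWQA with linear TGDs and transitive relations is decidable and $\mathbf F_{\omega^\omega}$-complete. Hardness holds with a fixed query and a fixed instance, both for IDs of arity at most 3 and width at most 2, and for multi-headed linear TGDs of arity at most 2.*

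So the problem is strictly harder than every Ackermannian problem. None of this cost comes from the data.

**Result 2.** *For every set $\Sigma$ of linear TGDs and transitivity rules and every conjunctive query $Q$, some linear Datalog query holds in exactly the finite instances $I$ with $I,\Sigma\models Q$. The data complexity of OWQA is NL-complete. However, no algorithm computes an equivalent Datalog query from $\Sigma$ and $Q$.*

In particular, no Datalog rewriting procedure like that of [BBMR15] can be both complete and always terminating. Two small extensions of the rule language already lose decidability.

**Result 3.** *With transitive relations, OWQA is undecidable for a fixed query and a fixed set of TGDs, which can be taken to be either:*

1. *IDs together with guarded full TGDs that have unary heads and unary side atoms; or*
2. *linear TGDs that mention one constant.*

**Transitivity as lossiness.** Query rewriting replaces a transitive atom $T(x,y)$ by $T(x,z)\wedge T(z,y)$, so rewritings grow without bound. Our starting point is that one of the two new atoms can be made *optional*: if its endpoints coincide, the other atom alone gives $T(x,y)$. Linear TGDs preserve this property, so the number of mandatory atoms never grows.

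We show that a careful choice of mandatory atoms also bounds the number of independent cycles. A rewriting is then a bounded graph whose edges carry words of optional atoms. Higman's lemma applies to these words and bounds the number of chase rounds needed to derive the query.

Several tools are borrowed. The rewriting steps are a form of piece rewriting [KLMT15, BBMR15], and our folds are those of Stallings [Sta83]. The use of bad sequences comes from well-structured systems [AJ96, SS11]. Our lower bound shares with [FGM26] the idea of reading rules backwards as steps of a lossy machine: they simulate counters, and we simulate a channel.

**Paper structure.** Section 2 fixes notation. Section 3 states the main technical theorem and derives the upper bounds from it. Sections 4–6 prove that theorem, and Section 7 proves the lower bound. The two appendices prove the last claim of Result 2 and Result 3.

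## 2. Preliminaries

**Data and queries.** Relations have positive arity. An *instance* $J$ is a set of facts. We write $|J|$ for its number of facts and $\mathrm{adom}(J)$ for its set of elements. A *conjunctive query* (CQ) $Q$ is an existentially closed, nonempty conjunction of atoms over variables, and $|Q|$ is its number of variable occurrences.

**Constraints.** A *linear TGD* has the form $B(\vec x)\to\exists\vec z\,H(\vec x,\vec z)$, where $B$ and $H$ are single atoms without constants. Variables may be repeated. The *width* is the number of variables shared by $B$ and $H$. An *ID* is a linear TGD in which neither atom repeats a variable. A *transitivity rule* is $T(x,y)\wedge T(y,z)\to T(x,z)$.

Unless stated otherwise, $\Sigma$ is a finite set of linear TGDs and transitivity rules. We write $I,\Sigma\models Q$ if $Q$ holds in every instance, finite or infinite, that contains $I$ and satisfies $\Sigma$. OWQA is the problem of deciding this for finite $I$.

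**The chase.** One *round* turns $J$ into the instance $\Phi(J)$ consisting of:

- the facts of $J$;
- for each linear TGD and each fact of $J$ matching its body, the corresponding head fact, with fresh nulls for the existential variables;
- the fact $T(a,c)$ whenever $T$ is transitive and $T(a,b),T(b,c)\in J$.

The union of the instances $\Phi^n(I)$ is a universal model. Hence $I,\Sigma\models Q$ if and only if $\Phi^n(I)\models Q$ for some $n$. We will use the following immediate property.

> $(\dagger)$ A null created in the round from $J$ to $\Phi(J)$ occurs in exactly one fact of $\Phi(J)$.

**Bad sequences.** Write $u\sqsubseteq v$ if $u$ is a *subword* of $v$, that is, obtained from it by deleting letters. A sequence $u_0,u_1,\dots$ is *bad* if $u_i\not\sqsubseteq u_j$ for all $i<j$. By Higman's lemma [Hig52], bad sequences over a finite alphabet are finite, and subword-closed languages are regular.

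For an increasing function $h$, the fast-growing functions are defined by $F_{h,0}=h$, by $F_{h,\alpha+1}(x)=F_{h,\alpha}^{x+1}(x)$, and by diagonalization at limit ordinals. One writes $F_\alpha$ when $h(x)=x+1$. The class $\mathbf F_{\omega^\omega}$ consists of the problems solvable in time $F_{\omega^\omega}(p(n))$ for some multiply recursive $p$ [Sch16].

**Theorem 2.1** ([SS11, Section 5]). *Let $g(x)=x^3+1$ and $h(x)=x\,g(x)$. A bad sequence over $p\ge2$ letters with $|u_i|<g^i(n)$ for all $i$ has length at most $F_{h,\omega^{p-1}}((p-1)n)$, hence at most $F_{h,\omega^\omega}(pn)$.*

By [Sch16, Section 4], for elementary $e$ we stay within $\mathbf F_{\omega^\omega}$ if we compute $F_{h,\omega^\omega}(e(n))$ and then run for a time elementary in this value.

## 3. Result statements

**Earlier results.** The table shows what is known in the presence of transitive relations. New results are in bold.

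| TGDs and queries | OWQA with transitivity |
|---|---|
| Guarded | undecidable [GPT13] |
| Frontier-guarded, no transitive guards | decidable [ABBV18] |
| Linear, atomic queries | EXPTIME-complete [BBMR15] |
| Linear and safe | decidable [BBMR15] |
| Linear | Ackermann-hard [FGM26] |
| **Linear, or IDs of width 2** | **$\mathbf F_{\omega^\omega}$-complete** |
| **Linear, data complexity** | **NL-complete** |
| **Linear with one constant** | **undecidable** |

**Lossy queries.** Our main technical theorem uses the following relaxation of CQs.

**Definition 3.1.** A *lossy query* $P$ is a finite multiset of atoms over variables, each declared *mandatory* or *optional*. A *match* of $P$ in $J$ maps its variables to $\mathrm{adom}(J)$ so that:

- every mandatory atom is mapped to a fact of $J$;
- every optional atom is mapped to a fact of $J$ or is *collapsed*, meaning that all its variables have the same image.

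We write $J\models P$ if there is a match.

**Example 3.2.** Let $S$ and $S'$ be transitive, and suppose that $T(x,y)$ implies $\exists z\,S(x,z)\wedge S'(z,y)$. The query $U(x)\wedge S(x,z)\wedge S'(z,y)\wedge V(y)$ is entailed by every instance satisfying
$$U(x)\wedge S^?(x,x')\wedge T(x',y')\wedge S'^{\,?}(y',y)\wedge V(y),$$
where question marks denote optional atoms. The query has become longer, but it has no more mandatory atoms than before.

**Definition 3.3.** A *link* is an atom $A$ with an ordered pair $(x,y)$ of distinct variables of $A$, taken up to renaming. In an instance $J$, it defines the set of pairs $(f(x),f(y))$ where $f$ is a match of the optional atom $A$. This relation is reflexive on $\mathrm{adom}(J)$. A word of links defines the composition of their relations, and the empty word defines equality.

A *$k$-frame* consists of a lossy query $S$ with at most $k$ atoms and a list of pairs of variables $(x_1,y_1),\dots,(x_\ell,y_\ell)$ with $\ell\le k$. These variables need not occur in $S$. A *$k$-pattern* $\pi$ is a $k$-frame with a word of links $w_j$ for each pair. We write $J\models\pi$ if some assignment of the frame's variables is a match of $S$ and puts each $(x_j,y_j)$ in the relation defined by $w_j$.

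We identify a pattern with a word. The first letter is its frame, up to renaming. It is followed by $w_1\cdots w_\ell$, with the letters of $w_j$ tagged by $j$. The alphabet is finite, and its size is at most exponential in $k$ and in the size of the signature. Note that $\pi\sqsubseteq\pi'$ holds exactly when the frames are equal and $w_j\sqsubseteq w'_j$ for all $j$.

**Lemma 3.4.** *Let $\pi'$ be a $k$-pattern with $k\ge1$, and let $J$ be finite and nonempty.*

1. *If $\pi\sqsubseteq\pi'$ and $J\models\pi$, then $J\models\pi'$.*
2. *If $J\models\pi'$, then $J\models\pi$ for some pattern $\pi\sqsubseteq\pi'$ of length at most $k\,|\mathrm{adom}(J)|$.*

*Proof.* The first claim holds because links define reflexive relations. For the second, each word of $\pi'$ is witnessed by a sequence of elements of $J$. Whenever an element repeats, delete the letters between its two occurrences. Each word ends up shorter than $|\mathrm{adom}(J)|$. ∎

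**The pattern theorem.** The size of the frame in the next statement depends neither on the instance nor on the number of rounds.

**Theorem 3.5.** *Let $k=9|Q|$. Suppose that $J$ is finite and $\Phi^n(J)\models Q$. Then there is a $k$-pattern $\pi$, over the relations of $\Sigma$ and $Q$, such that:*

1. *$J\models\pi$;*
2. *every instance $J'$ with $J'\models\pi$ satisfies $\Phi^n(J')\models Q$.*

**Proving the upper bound of Result 1 from Theorem 3.5.** Suppose that $I,\Sigma\models Q$. Put $I_i=\Phi^i(I)$, and let $N$ be least with $I_N\models Q$. We bound $N$.

For each $0\le i\le N$, apply Theorem 3.5 with $J=I_i$ and $n=N-i$ to obtain a pattern $\pi'_i$. Lemma 3.4(2) gives $\pi_i\sqsubseteq\pi'_i$ with $I_i\models\pi_i$ and $|\pi_i|\le k\,|\mathrm{adom}(I_i)|$.

The sequence $\pi_0,\dots,\pi_N$ is bad. Indeed, suppose that $i<j$ and $\pi_i\sqsubseteq\pi_j$. Then $\pi_i\sqsubseteq\pi'_j$, so $I_i\models\pi'_j$ by Lemma 3.4(1). By the choice of $\pi'_j$, the query holds in $\Phi^{N-j}(I_i)=I_{N-j+i}$. This contradicts the minimality of $N$.

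It remains to control the lengths. Let $a$ be the maximal arity, and let $|\Sigma|$ be the number of rules. Put $e_0=|I|+|\Sigma|+ka+2$ and $e_{i+1}=e_i^3$. Since $|\Phi(J)|\le|J|(1+|\Sigma|+|J|)$, induction gives $|I_i|\le e_i$. Therefore
$$|\pi_i|\le ka\,e_i<e_i^2\le g^i(e_0^2).$$
Theorem 2.1 yields $N\le F_{h,\omega^\omega}(p\,e_0^2)$, where the alphabet size $p$ is at most exponential in the input size. The algorithm computes this bound, performs that many rounds, and evaluates $Q$. This takes time elementary in the bound, so OWQA is in $\mathbf F_{\omega^\omega}$. ∎

**Proving the positive part of Result 2 from Theorem 3.5.** Fix $\Sigma$ and $Q$. Call a $k$-pattern *sound* if every finite $J$ satisfying it has $J,\Sigma\models Q$. By Theorem 3.5, we have $I,\Sigma\models Q$ exactly when $I$ satisfies a sound pattern.

There are finitely many frames. Fix one, and consider the tagged words $w_1\cdots w_\ell$ that complete it to a sound pattern. Since links are reflexive, deleting links preserves soundness. These words therefore form a subword-closed language, which is regular. By fixing the states of an automaton at the boundaries between tags, we write this language as a finite union of products $L_1\cdots L_\ell$, where $L_j$ is regular and uses only tag $j$.

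For each product, we can guess values for the frame's variables, check $S$, and then search for an $L_j$-labelled walk from $x_j$ to $y_j$ for each $j$ in turn. This is an NL algorithm. It is also a linear Datalog program, whose predicates hold the guessed values and the current element and are indexed by automaton states.

Finally, the query $U(x)\wedge T(x,y)\wedge V(y)$ with $T$ transitive expresses directed reachability, which is NL-hard. ∎

**Multi-headed TGDs and other extensions.** The upper bounds extend to multi-headed linear TGDs: replace each head by one fresh atom on all its variables, and project that atom onto the original head atoms. Unions of CQs are handled one disjunct at a time, and constants in queries by unary relations. Preorders and equivalence relations are covered too, because linear TGDs express reflexivity and symmetry.

One may also add a lower layer $\Sigma_0$ of guarded TGDs with a side signature of bounded arity, provided that no body of $\Sigma_0$ uses a relation occurring in a head of $\Sigma$. Such a layer can be chased first, and the answer depends only on which CQs hold in the result. We can therefore replace it by its linearization from [AB26], written over fresh relations that are copied back by IDs. The upper bound of Result 1 then applies.

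**Roadmap.** To prove Theorem 3.5, we undo the $n$ rounds one at a time and obtain a lossy query with few mandatory atoms (Section 4). We show that it has few independent cycles (Section 5), and deduce that it is equivalent to a pattern (Section 6).

## 4. Unrolling the chase into a lossy query

Fix $J$ and $n$ with $\Phi^n(J)\models Q$, and write $J_i=\Phi^i(J)$. Let $m$ be the number of atoms of $Q$.

### 4.1. Parents and origins

For $F\in J_n$, let $t(F)$ be the least $i$ with $F\in J_i$. If $t(F)>0$, fix one rule application that produces $F$ in round $t(F)$. Its one or two premises are the *parents* of $F$. They belong to $J_{t(F)-1}$.

A fact is *proper* if it contains at least two distinct elements. If $F$ is produced by transitivity, both its parents are proper, since otherwise $F$ would equal one of them. The *origin* of a proper fact is
$$o(F)=\min\bigl(\{t(F)\}\cup\{o(G): G\text{ is a proper parent of }F\}\bigr).$$
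It measures how far back one can go from $F$ through proper facts only.

The *main parent* of a fact is its only parent in the linear case, and a fixed parent of least origin in the transitive case. For proper $F$, the definitions give:

- **(O1)** $o(F)\le t(F)$, and $o(F)\le o(G)$ for every proper parent $G$ of $F$.
- **(O2)** If $o(F)<t(F)$, then the main parent of $F$ is proper and has origin $o(F)$.

### 4.2. Reduced queries

We work with pairs $(P,f)$, where $P$ is a lossy query with at least one mandatory atom, and $f$ maps *every* atom of $P$ to a fact of some $J_i$. Such a pair is *reduced* if:

- **(R1)** $f$ is injective on the variables of each atom;
- **(R2)** distinct atoms that share a variable have distinct images;
- **(R3)** every optional atom has at least two distinct variables.

To *reduce* a pair, apply the following two operations for as long as possible.

- If two variables of one atom have the same image, identify them.
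- If two atoms share a variable and have the same image, identify their variables position by position and keep one copy. The copy is mandatory if either atom was.

Then delete the optional atoms that have only one distinct variable. The process terminates because each operation removes a variable or an atom. The map $f$ passes to the result, which is reduced.

**Lemma 4.1.** *Every instance that satisfies the reduced query satisfies the original one.*

*Proof.* A deleted atom is collapsed by any assignment. If its variable has disappeared, we give that variable any value. For the other operations, compose the match with the identification of variables. An atom that becomes collapsed in this way without being mapped to a fact is optional, because only optional atoms merge into an optional atom. ∎

### 4.3. Undoing one round

We define reduced pairs $(P_i,f_i)$, with $f_i$ mapping into $J_i$, for $i=n,\dots,0$. To obtain $(P_n,f_n)$, take a match of $Q$ in $J_n$, declare all atoms mandatory, and reduce.

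Given $(P_i,f_i)$ with $i>0$, replace each atom $A$ whose image $F$ has $t(F)=i$, as follows.

- **Linear step.** Suppose that $F$ was produced by a linear TGD from its parent $G$. Form an atom $A'$ by renaming the elements of $G$. An element that occurs in $F$ becomes the variable of $A$ mapped to it, which is unique by (R1). Every other element becomes a fresh variable. Replace $A$ by $A'$, keep its status, and map it to $G$.

- **Transitive step.** Suppose that $A=T(x,y)$ and that $F=T(a,c)$ has parents $T(a,b)$ and $T(b,c)$. Replace $A$ by $T(x,z)$ and $T(z,y)$, where $z$ is fresh and mapped to $b$. If $A$ is optional, both new atoms are optional. If $A$ is mandatory, the atom mapped to the main parent is mandatory and the other is optional.

In a linear step, the variables of $A$ missing from $A'$ are those mapped to nulls created in round $i$. By $(\dagger)$ and (R2), *these variables occur in no other atom of $P_i$*.

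After the replacements, all atoms are mapped into $J_{i-1}$. Reduce the pair to obtain $(P_{i-1},f_{i-1})$.

**Lemma 4.2.** *For every instance $J'$, if $J'\models P_{i-1}$ then $\Phi(J')\models P_i$.*

*Proof.* By Lemma 4.1, the query obtained before reduction has a match $\mu$ in $J'$. We extend $\mu$ to a match of $P_i$ in $\Phi(J')$. Atoms that were not replaced remain satisfied. Each variable that lacks a value belongs to a single atom, so we can treat the replaced atoms separately.

Consider a linear step. The atoms $A'$ and $A$ are jointly an isomorphic copy of $G$ and $F$. If $\mu(A')$ is a fact, the TGD that produced $F$ applies to it. We map the missing variables of $A$ to the nulls of that application, so that $A$ is mapped to a fact of $\Phi(J')$. Otherwise, $A'$ is optional and collapsed to some element. We map the missing variables to that element, which collapses the optional atom $A$.

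Consider a transitive step. If both new atoms are mapped to facts, then $\mu(A)\in\Phi(J')$. If exactly one is, then the other is collapsed, and $\mu(A)$ equals the image of the first. If neither is, then both are optional and collapsed, and so is $A$. ∎

For $1\le j\le m$, follow the $j$-th atom of $Q$ through merges and replacements, always taking the mandatory replacement. This gives a mandatory atom $A_i^j$ of $P_i$, and every mandatory atom arises in this way. So $P_i$ has between $1$ and $m$ mandatory atoms.

Put $F_i^j=f_i(A_i^j)$. By construction, $F_{i-1}^j$ equals $F_i^j$ if $t(F_i^j)<i$, and is the main parent of $F_i^j$ otherwise.

## 5. Bounding the number of cycles

The *incidence graph* of a lossy query $P$ is the simple bipartite graph that joins each atom to its distinct variables. Its *cycle space* $Z(P)$ is the vector space, over the two-element field, of edge sets having even degree at every node. Its dimension $r(P)$ equals the number of edges, minus the number of nodes, plus the number of components. An atom *lies on* $\gamma\in Z(P)$ if it is incident with an edge of $\gamma$.

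**Proposition 5.1.** *For all $i$, we have $r(P_i)\le r(Q)+m$.*

*Proof.* Each operation of Section 4 induces a linear map between cycle spaces. There are four cases.

*(a) Identifications.* A *fold* identifies two nodes $u,u'$ that have a common neighbour $v$, and merges parallel edges. Identifying two variables of an atom is a fold. Merging two atoms is a sequence of folds: first fold the atoms at their shared variable, then fold corresponding variables at the merged atom.

A fold sends edges to edges, and summing images modulo 2 gives a linear map of cycle spaces. This map is surjective. To see this, lift a cycle of the folded graph edge by edge, and close any gap between $u$ and $u'$ with the path $u,v,u'$, whose image is zero.

*(b) Deletions and linear steps.* A deleted atom is a leaf. A linear step only removes and adds variables that are leaves, once we regard $A$ and $A'$ as the same node. In both cases the cycle space is unchanged.

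*(c) Transitive steps on $T(x,y)$ with $x\ne y$.* The path from $x$ to $y$ through this atom is subdivided. This induces an isomorphism of cycle spaces.

*(d) Transitive steps on $T(x,x)$.* A leaf is replaced by a cycle of length four, which adds one generator to the cycle space. We say that the atom is *opened*. By (R3), it is mandatory.

Composing these maps gives $\varphi_i\colon Z(P_i)\to Z(P_{i-1})$, with two properties.

- **(C1)** $Z(P_{i-1})$ is spanned by the range of $\varphi_i$ and the images, after reduction, of the new four-cycles.
- **(C2)** If an atom $B$ lies on $\varphi_i(\gamma)$, then there is an atom $A$ on $\gamma$ such that $f_{i-1}(B)$ is $f_i(A)$ or a parent of $f_i(A)$.

The number of openings need not be bounded. We show that, along each sequence $A_n^j,A_{n-1}^j,\dots$, the cycle created by one opening has vanished before the next opening occurs.

Define $\gamma_i^j\in Z(P_i)$ as follows. Set $\gamma_n^j=0$. If $A_i^j$ is opened in passing to $P_{i-1}$, let $\gamma_{i-1}^j$ be the image of its new four-cycle. Otherwise let $\gamma_{i-1}^j=\varphi_i(\gamma_i^j)$. An atom lying on $\gamma_i^j$ has at least two distinct variables, so its image is proper by (R1).

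**Claim 5.2.** *If $\gamma_i^j\ne0$, then $F_i^j$ is proper, and $o(F_i^j)\le o(f_i(B))$ for every atom $B$ on $\gamma_i^j$.*

We prove the claim by downward induction on $i$. It is vacuous for $i=n$. Assume it for $i$, and suppose that $\gamma_{i-1}^j\neq0$.

If $A_i^j$ was opened, every atom on $\gamma_{i-1}^j$ is mapped to one of the two parents of $F_i^j$. Both parents are proper, and $F_{i-1}^j$ is one of least origin. So the claim holds.

Otherwise $\gamma_i^j\ne0$, and $F=F_i^j$ is proper by induction. For each atom $B$ on $\gamma_{i-1}^j$, the induction hypothesis, (C2) and (O1) give
$$o(F)\le o(f_{i-1}(B))\le i-1.$$
If $t(F)<i$, then $F_{i-1}^j=F$ and we are done. If $t(F)=i$, then $o(F)<t(F)$, because at least one such $B$ exists. By (O2), the main parent $F_{i-1}^j$ is proper and has origin $o(F)$. This proves the claim.

When $A_i^j$ is opened, its image is not proper, so the claim gives $\gamma_i^j=0$. Thus the definition of $\gamma_{i-1}^j$ never discards a nonzero vector. By (C1) and downward induction, $Z(P_i)$ is spanned by the images of a basis of $Z(Q)$ together with $\gamma_i^1,\dots,\gamma_i^m$. ∎

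## 6. From lossy queries to patterns

**Lemma 6.1.** *A lossy query $P$ with between $1$ and $m$ mandatory atoms and with $r(P)\le r$ is equivalent to a $(3r+3m)$-pattern.*

*Proof.* First delete the components of the incidence graph that contain no mandatory atom. They can be satisfied by sending all their variables to one element.

Next, repeatedly delete nodes of degree at most one, other than mandatory atoms. Deleting a variable node leaves the query unchanged; it only records that the variable occurs in at most one remaining atom. Deleting an atom node removes that atom from the query. Such an atom is optional and shares at most one variable with the remaining atoms, so any match of those atoms extends to it by collapsing it.

We obtain a graph $(V,E)$ and a query $P'$ equivalent to $P$. Every component contains a mandatory atom, and every node other than a mandatory atom has degree at least two. Call a node *special* if it is a mandatory atom or has degree at least three. We have
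$$\sum_{v\in V}(\deg v-2)=2(|E|-|V|)\le2r,$$
and the negative terms sum to at least $-2m$. So at most $2r+2m$ nodes have degree at least three, and at most $2r+3m$ nodes are special.

The edges are partitioned into paths, possibly closed, whose ends are special and whose inner nodes are not. Suppressing inner nodes preserves $|E|-|V|$, so there are at most $3r+3m$ such paths.

Let $S$ consist of the special atoms. From each path, remove those ends that are atoms. What remains has the form
$$v_0,A_1,v_1,\dots,A_s,v_s\qquad(s\ge0).$$
Each $A_i$ is optional, and $v_{i-1}\ne v_i$. The other variables of $A_i$ occur in no other atom of $P'$. Each of $v_1,\dots,v_{s-1}$ occurs only in its two neighbouring atoms. These atoms therefore say exactly that $(v_0,v_s)$ is in the relation defined by the word of links $(A_1,v_0,v_1)\cdots(A_s,v_{s-1},v_s)$. The query $S$, with these pairs and words, is the required pattern. ∎

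*Proof of Theorem 3.5.* The lossy query $P_0$ uses only relations of $\Sigma$ and $Q$, and it holds in $J$ through $f_0$. By Lemmas 4.1 and 4.2, $J'\models P_0$ implies $\Phi^n(J')\models Q$. It has between $1$ and $m$ mandatory atoms, and $r(P_0)\le r(Q)+m$ by Proposition 5.1. Since $m$ and $r(Q)$ are at most $|Q|$, Lemma 6.1 turns it into a $9|Q|$-pattern. ∎

## 7. The lower bound

A *lossy channel system* is a finite automaton equipped with a word, the *channel*. A transition either appends a given letter to the channel or removes a given letter from its front. Letters may disappear from the channel at any time. Deciding whether a configuration $(q,w)$ is reachable from $(q_0,\varepsilon)$ is $\mathbf F_{\omega^\omega}$-hard [CS08, Sch16]. We may take the target to be $(q_f,\varepsilon)$, by adding transitions that read $w$.

We reduce this problem to OWQA in three polynomial steps.

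### 7.1. From a channel to two stacks

A *lossy two-stack machine* has transitions that push or pop a given letter on its left or right stack. Stack letters may disappear at any time. Configurations are triples $(p,\alpha,\beta)$, with stacks written from bottom to top. The initial configuration is $(p_0,\varepsilon,\varepsilon)$.

**Lemma 7.1.** *From a lossy channel system we can construct a lossy two-stack machine that reaches $(q,\bot w,\varepsilon)$ if and only if the channel system reaches $(q,w)$. Here $\bot$ is a new letter.*

*Proof.* The machine first pushes $\bot$ on the left and enters $q_0$. It simulates a write by a push on the left. It simulates reading $c$ as follows:

1. Push $\bot$ on the right, and move any number of channel letters from left to right.
2. Pop $\bot$ on the left and push it back.
3. Pop $c$ on the right.
4. Move any number of channel letters from right to left, and pop $\bot$ on the right.

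Every run of the channel system can be simulated in this way. Conversely, the two pops of $\bot$ force every channel letter to be moved or lost. So whenever the machine is in a state $q$ of the channel system, its right stack is empty and its left stack is a subword of $\bot w$ for some reachable $(q,w)$. ∎

### 7.2. From two stacks to word rewriting

A *word system* is a finite set of rules $u\rightsquigarrow X$, where $X$ is a letter and $u$ is a word of length at least two. We write $v\Rightarrow v'$ if $v'$ is obtained from $v$ in one of two ways:

- by replacing a factor $u$ by $X$, for some rule $u\rightsquigarrow X$;
- by *duplicating* any letter $Y$ to $YY$.

Given a lossy two-stack machine, take as letters the stack letters, a separator $\#$, barred copies of all these, and some *head letters*. The head letters are the states, together with two letters $\tau,\tau'$ for each push transition $\tau$. The separators serve to neutralize duplication, as in [CFP96].

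For $\alpha=a_1\cdots a_s$, let $e(\alpha)=\#a_1\#\cdots a_s\#$. For a word $v$, let $\overline v$ be its reversal with all letters barred. We encode configurations by
$$\langle p,\alpha,\beta\rangle=e(\alpha)\;p\;\overline{e(\beta)}.$$
The rules for the left stack are given below. Those for the right stack are their mirror images.

| Operation | Rules |
|---|---|
| lose $c$ | $\#c\#\rightsquigarrow\#$ |
| pop $c$, from $p$ to $q$ | $\#c\#\,p\,\bar\#\rightsquigarrow q$ |
| push $c$, from $p$ to $q$, by $\tau$ | $\#p\bar\#\rightsquigarrow\tau$, $\quad\#\tau\rightsquigarrow c$, $\quad c\tau\bar\#\rightsquigarrow\tau'$, $\quad c\tau'\rightsquigarrow\#$, $\quad\#\tau'\bar\#\rightsquigarrow q$ |

**Lemma 7.2.** *We have $\langle p_0,\varepsilon,\varepsilon\rangle\Rightarrow^*\langle q,\alpha,\beta\rangle$ if and only if $(q,\alpha,\beta)$ is reachable.*

*Proof.* By duplicating them beforehand, we can keep the first and last letters of a factor when applying a rule. This simulates pops, and it simulates pushes by
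$$\#p\bar\#\;\Rightarrow^*\;\#\tau\bar\#\;\Rightarrow^*\;\#c\tau\bar\#\;\Rightarrow^*\;\#c\tau'\bar\#\;\Rightarrow^*\;\#c\#\tau'\bar\#\;\Rightarrow^*\;\#c\#q\bar\#.$$
Losses are simulated directly. So the encoding of every reachable configuration is derivable.

For the converse, let $E(a_1\cdots a_s)=\#^*a_1^*\#^*\cdots a_s^*\#^*$. We claim that every derivable word containing a head letter has the form $\lambda H^d\rho$, where $H$ is a head letter and $d\ge1$. Moreover, for some reachable $(p,\alpha,\beta)$, one of the following holds:

1. $H=p$, $\lambda\in E(\alpha)$ and $\rho\in\overline{E(\beta)}$.
2. For a transition $\tau$ from $p$ that pushes $c$ on the left, $\rho\in\overline{E(\beta)}$, and either $H=\tau$ and $\lambda\in E(\alpha)c^*$, or $H=\tau'$ and $\lambda\in E(\alpha c)$.
3. The mirror image of case 2 holds.

The initial word has this form, and a word without head letters never acquires one. All the languages involved are closed under subwords and duplication. This handles duplications and the loss rules.

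The rules $\#\tau\rightsquigarrow c$ and $c\tau'\rightsquigarrow\#$ remove one head letter and replace the last letter of $\lambda$ by $c$ or $\#$, respectively. They preserve case 2 unless no head letter remains.

Every other rule reads both neighbours of a head letter, so it applies only when $d=1$. The three such rules for a push preserve the claim, because $E(\alpha)\subseteq E(\alpha)c^*\subseteq E(\alpha c)$ and $(q,\alpha c,\beta)$ is reachable.

For a pop, write $\lambda=\lambda'\#c\#$ and $\alpha=a_1\cdots a_s$. The displayed $c$ belongs to some block $a_j^*$ with $a_j=c$. The preceding $\#$ belongs to an earlier block, so $\lambda'\in E(a_1\cdots a_{j-1})$. The machine can lose $a_{j+1},\dots,a_s$ and pop $c$, which gives case 1. The claim follows.

Finally, suppose that $\langle q,\alpha,\beta\rangle$ is derivable. Then $e(\alpha)\in E(\alpha')$ and $e(\beta)\in E(\beta')$ for some reachable $(q,\alpha',\beta')$. The separators force distinct letter occurrences of $\alpha$ into distinct blocks, so $\alpha\sqsubseteq\alpha'$. Likewise $\beta\sqsubseteq\beta'$. Hence $(q,\alpha,\beta)$ is reachable by losses. ∎

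### 7.3. From word rewriting to OWQA

Regard every letter of a word system as a transitive binary relation. For each rule $Y_1\cdots Y_s\rightsquigarrow X$, add the multi-headed linear TGD
$$X(x_0,x_s)\to\exists x_1\cdots x_{s-1}\;Y_1(x_0,x_1)\wedge\dots\wedge Y_s(x_{s-1},x_s).\tag{$*$}$$
Let $\Sigma$ be the resulting constraints. For a nonempty word $v$, let $I_v$ be a directed path labelled $v$, with unary facts $\mathrm{First}$ and $\mathrm{Last}$ on its two ends. Let $Q_v$ be the same structure read as a CQ.

**Lemma 7.3.** *We have $I_v,\Sigma\models Q_u$ if and only if $u\Rightarrow^*v$.*

*Proof.* Suppose that $u\Rightarrow u'$. In a model of $\Sigma$, two elements joined by a walk labelled $u'$ are also joined by a walk labelled $u$. This follows from $(*)$ for a rule, and from transitivity for a duplication. So $u\Rightarrow^*v$ implies the entailment.

Conversely, chase $I_v$ one rule application at a time. We show that every directed walk from the first element to the last has a label $u$ with $u\Rightarrow^*v$. Initially the only label is $v$.

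Suppose that transitivity adds an edge. Replacing each use of this edge by its two premises gives an older walk, whose label is obtained by duplications. Suppose that $(*)$ adds a path. The inner elements of this path are fresh, so any use of it traverses it entirely. Replacing each traversal by the $X$-edge gives an older walk, whose label is obtained by applying the rule. ∎

*Proof of the lower bound of Result 1.* By the three lemmas,
$$(q,w)\text{ is reachable}\quad\Longleftrightarrow\quad I_{\langle q,\bot w,\varepsilon\rangle},\Sigma\models Q_{\langle p_0,\varepsilon,\varepsilon\rangle}.\tag{$**$}$$
For the target $(q_f,\varepsilon)$, the query and the instance do not depend on the channel system. This proves hardness for multi-headed linear TGDs of arity at most 2.

To obtain IDs, replace each TGD $(*)$ by the following rules, for $1\le i<s$:
$$Z_i(x,y)\to\exists z\,R_i(x,z,y),\qquad R_i(x,z,y)\to Y_i(x,z),\qquad R_i(x,z,y)\to Z_{i+1}(z,y).$$
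Here $Z_1=X$ and $Z_s=Y_s$. The $R_i$ and the other $Z_i$ are fresh and not declared transitive. These IDs imply $(*)$, and every model of $(*)$ expands to a model of them. So $(**)$ is preserved. They have arity at most 3 and width 2. ∎

## 8. Conclusion

Linear TGDs remain decidable in the presence of transitivity, with no restriction on arity or on the conjunctive query. The combined complexity rises from PSPACE, or NP for bounded width, to $\mathbf F_{\omega^\omega}$, while the data complexity is NL. The proof bounds the depth of the chase by a well-quasi-order on rewritings, and does not need tree-like models.

Two questions are left open. Our lower bound uses an unbounded number of transitive relations, and we do not know the exact complexity when this number is fixed. Our results also concern arbitrary models. Entailment over finite models is a different problem here, because a transitive relation in which every element has a successor must then contain a loop.

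## Appendix A. Datalog rewritings cannot be computed

We prove the last claim of Result 2. The gap between existence and computability of Datalog rewritings was shown in [CLT24] for a class with undecidable OWQA. Here it occurs in a decidable class. We use the technique of restarting a lossy simulation with more space [May03].

**Lemma A.1.** *From a deterministic Turing machine $M$ we can compute a lossy channel system with a state $q_f$ and the following property. If $M$, started on a blank one-way tape, halts after visiting exactly $2^m$ cells with $m\ge1$, then $(q_f,1^m)$ is reachable if and only if $M$ accepts.*

*Proof.* The channel holds tape cells followed by an end marker. The system works in *passes*. A pass reads the channel up to the marker, and writes a transformed copy followed by the marker. If the marker is lost, the pass never ends.

An *attempt* begins with a pass that overwrites the cells with the initial configuration of $M$. Each further pass simulates one step, without increasing the number of cells. If the head would move past the last cell, the system adds one cell and starts a new attempt. The first attempt has one cell.

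If an attempt accepts, the system performs *halving passes*. A halving pass that reads $d$ cells writes $\lfloor d/2\rfloor$ cells and copies all letters $1$, which are distinct from cells. If $d\ge2$, it writes one more $1$. Otherwise it omits the marker and enters $q_f$.

Let $s=2^m$. If $M$ accepts, the run without losses reaches $(q_f,1^m)$.

Conversely, an attempt that starts with $s$ cells and loses none simulates $M$ correctly, so it does not overflow. By induction, no attempt starts with more than $s$ cells. Producing $m$ letters $1$ requires at least $s$ cells at the start of the halving passes. The accepting attempt therefore had $s$ cells and lost none, so $M$ accepts. ∎

Suppose that some algorithm computes Datalog rewritings. By the recursion theorem, there is a machine $M$ that behaves as follows.

1. It computes its own channel system from Lemma A.1, and then the constraints and query of $(**)$.
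2. It computes a Datalog rewriting $\Pi$ of that query under those constraints.
3. It considers successive values $m\ge1$, starting with one for which $2^m$ exceeds the space used so far. For each, it marks out exactly $2^m$ cells and tries to evaluate $\Pi$ on $I_{\langle q_f,\bot1^m,\varepsilon\rangle}$ within them.
4. At the first success it halts, and it accepts exactly when $\Pi$ is false on that instance.

The instance has size $O(m)$, and evaluating a fixed Datalog query takes polynomial time. So step 3 eventually succeeds, and $M$ halts after visiting exactly $2^m$ cells. By Lemma A.1 and $(**)$, $M$ accepts exactly when $\Pi$ is true on that instance. This is a contradiction. ∎

## Appendix B. Side atoms and constants

We prove Result 3. A *one-way cellular automaton* evolves by $c_{t+1}(i)=\delta(c_t(i),c_t(i+1))$ for $i\in\mathbb Z$. Such automata simulate Turing machines, with a drift. We can therefore fix one for which the following is undecidable: given a row $c_0$ that is blank outside a finite interval, does the halting state appear at some time $t\ge1$?

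**Unary side atoms.** We use *phases* $p\in\{0,1,2\}$, with successors $0^+=1$, $1^+=2$ and $2^+=1$, and parities $b$ taken modulo 2. The binary relations $E_{p,b}$ are transitive exactly when $p\ne0$. A unary fact $S_{c,p}(x)$ *labels* $x$ with state $c$. The rules are:
$$\begin{aligned}
E_{p,b}(x,y)&\to\exists z\,R_{p,b}(x,z,y),\\
R_{p,b}(x,z,y)&\to E_{p^+,b-1}(x,z),\\
R_{p,b}(x,z,y)&\to E_{p^+,b}(z,y),\\
R_{p,b}(x,z,y)\wedge S_{c,p}(x)\wedge S_{d,p}(y)&\to S_{\delta(c,d),p^+}(z).
\end{aligned}$$
We add $R_{p,b}(x,z,y)\to\mathrm{Cell}(z)$ and $S_{\mathrm{halt},p}(x)\to\mathrm{Halt}(x)$. The query is $\exists x\,\mathrm{Cell}(x)\wedge\mathrm{Halt}(x)$.

Row 0 is a two-way infinite path with facts $E_{0,i}(x_i,x_{i+1})$ and $S_{c_0(i),0}(x_i)$. The instance contains its nonblank part. Fixed IDs over auxiliary relations generate the two blank rays. We consider the chase that fires each trigger once.

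Every row of the computation appears in the chase. Indeed, suppose that elements $x_i$ carry row $t$ in phase $p$, with $E_{p,i}(x_i,x_{i+1})$ for all $i$. The elements $z_i$ created from these edges carry row $t+1$. Transitivity through $x_{i+1}$ gives $E_{p^+,i}(z_i,z_{i+1})$.

We now show that every label is correct. Elements of row 0 have phase 0. If $z$ is created in $R_{p,b}(x,z,y)$, say that it has phase $p^+$, *left parent* $x$ and *right parent* $y$. A labelled element carries labels of its own phase only. If its phase is nonzero, both its parents are labelled and have a phase different from its own.

**Claim B.1.** *Let $u,v$ be labelled elements of phase $p\neq0$ with $E_{p,b}(u,v)$. Then the right parent of $u$ is the left parent of $v$.*

*Proof.* Take a nonempty path from $u$ to $v$ made of $E_{p,b}$-edges produced by the IDs. Each edge either goes *up*, from a left parent to its child, or *down*, from a child to its right parent. In both cases the child has phase $p$.

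The two edges created with a child have different parities. So an up edge is never followed by a down edge, and the path consists of down edges followed by up edges.

The parents of $u$ and $v$ do not have phase $p$. Hence there is at most one edge of each kind, and the path cannot be a single edge. It is therefore one down edge followed by one up edge. ∎

Give the elements of row 0 their coordinates $(0,i)$. Give a labelled element the coordinates $(t+1,i)$ if its left parent has coordinates $(t,i)$. By induction on $t$ and Claim B.1, its right parent then has coordinates $(t,i+1)$. So an element with coordinates $(t,i)$ is labelled only by $c_t(i)$. The query is entailed exactly when the halting state appears, which proves part 1.

**One constant.** Replace each labelling rule $R(x,z,y)\wedge A(x)\wedge B(y)\to C(z)$ by the following rules, using fresh relations:
$$\begin{gathered}
R(x,z,y)\to\exists e\;G_1(e,x)\wedge G_2(e,y)\wedge G_3(z,e),\\
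G_1(e,x)\wedge A(x)\to A_1(e),\qquad G_2(e,y)\wedge B(y)\to A_2(e),\\
A_1(e)\wedge A_2(e)\to A_3(e),\qquad G_3(z,e)\wedge A_3(e)\to C(z).
\end{gathered}$$
The first rule is linear, and can be made single-headed as in Section 3. The others have two shapes. We simulate both with a constant $\star$, using a fresh transitive relation $U$ each time.

A rule $A(x)\wedge B(x)\to C(x)$ becomes
$$A(x)\to U(x,\star),\qquad B(x)\to U(\star,x),\qquad U(x,x)\to C(x).$$
For $x\ne\star$, the fact $U(x,x)$ is derived exactly when $A(x)$ and $B(x)$ are.

In each rule of shape $G(x,y)\wedge A(y)\to C(x)$, one position of $G$ holds only the auxiliary elements $e$, and the other holds only original elements. An element in the first position of $G$ thus never occurs in its second position, and never satisfies $A$. With fresh $D$ and $D'$, the rule becomes
$$G(x,y)\to U(x,y),\qquad A(y)\to U(y,\star),\qquad U(x,\star)\to D(x),\qquad G(x,y)\to D'(x),$$
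together with $D(x)\wedge D'(x)\to C(x)$, which has the previous shape. An element satisfying $D'$ satisfies $D$ exactly when it has a $G$-successor satisfying $A$.

The constant $\star$ occurs only in unary facts and in the relations $U$. Its unary facts yield only facts $U(\star,\star)$ and further unary facts on $\star$. They affect no other element, and $\mathrm{Cell}(\star)$ is never derived. The answer to the query is therefore unchanged, which proves part 2. ∎
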